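\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\hrho}{\hat{\rho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pen}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Invariant subspaces for operator semigroups\\ with compact commutators}
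\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct two invertible contractions on a Hilbert space, both compact perturbations of the identity, which have no common non-trivial invariant subspace and generate a semigroup in which every commutator $ST-TS$ is compact and quasinilpotent. Thus the theorems of \cite{Dr09} on commutators of rank one and of \cite{RRS00} on compact operators do not extend to such commutators. In the positive direction, we extend the theorems of Kolchin and Kaplansky to Banach space semigroups with compact commutators. As a consequence, a semigroup of scalar-plus-compact operators is triangularizable as soon as each pair of its members is.
\end{abstract}

\section{Introduction}

In what follows $X$ is a complex Banach space with $\dim X>1$, operators are bounded and linear, and subspaces are closed. We write $\cB(X)$ for the algebra of all operators, $\cK(X)$ for the ideal of compact operators, and $\cK^1(X)$ for $\C I+\cK(X)$. The spectrum and the spectral radius of $T$ are $\sigma(T)$ and $\rho(T)$, the unit circle is $\T$, and $[S,T]=ST-TS$. A {\it Volterra} operator is a compact quasinilpotent one. An operator is {\it polynomially compact} if some non-zero polynomial in it is compact.

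A set $\cC\subseteq\cB(X)$ is {\it irreducible} if $\{0\}$ and $X$ are its only invariant subspaces, and {\it reducible} otherwise. It is {\it triangularizable} if it leaves invariant all members of some maximal chain of subspaces. A subspace is {\it hyperinvariant} if it is invariant under both $\cC$ and its commutant. By $\cA(\cC)$ we denote the unital algebra generated by $\cC$, and by $\cJ(\cC)$ the ideal of $\cA(\cC)$ generated by the commutators of members of $\cC$. Given invariant subspaces $\cN\subset\cM$, the operators induced by $\cC$ on $\cM/\cN$ form a {\it quotient} of $\cC$. The passage from reducibility to triangularizability is made by the following lemma \cite[Lemma 7.1.11]{RR00}.

\begin{lemma}[Triangularization Lemma]\label{TL}
If all quotients of $\cC$ that act on spaces of dimension greater than one are reducible, then $\cC$ is triangularizable.
\end{lemma}

A multiplicative semigroup of complex matrices is triangularizable if its members are nilpotent (Levitzki), if they are unipotent (Kolchin), or, more generally, if each has only one eigenvalue (Kaplansky); see \cite{RR00}. Guralnick \cite{Gu80} proved that nilpotence of all commutators also suffices. The first of these theorems was extended to compact operators by Turovskii \cite{Tu99}.

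\begin{theorem}\label{Tur}
Every semigroup of Volterra operators is triangularizable.
\end{theorem}

Guralnick's theorem was extended to the Schatten classes in \cite{RR97}, and then to compact operators by Radjavi, Rosenthal and Shulman \cite{RRS00}.

\begin{theorem}\label{RRS}
A semigroup of compact operators whose commutators are all quasinilpotent is triangularizable.
\end{theorem}

Drnov\v sek \cite{Dr09} obtained a theorem in which nothing is assumed about the operators themselves.

\begin{theorem}\label{Drn}
Let $\cS\subseteq\cB(X)$ be a semigroup whose commutators have rank at most one. If $\cS$ is not commutative, then it is reducible. If it consists of polynomially compact operators, then it is triangularizable.
\end{theorem}

Commutators of rank two were studied afterwards in \cite{JPRR14}. In Theorem \ref{Drn} the commutators necessarily have square zero \cite{Dr00,Dr09}. So Theorems \ref{RRS} and \ref{Drn} both concern semigroups with Volterra commutators, and one is led to ask whether this condition alone makes a non-commutative semigroup reducible. Theorem \ref{main} below shows that it does not, even for compact perturbations of the identity on a Hilbert space.

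Two other classical criteria do hold in this class. The first is Kolchin's theorem, which was extended to Schatten class perturbations of the identity in \cite{NRR84}. Theorem \ref{kolchin} proves it, in Kaplansky's form, for all semigroups with compact commutators. The second is the local-to-global principle: triangularizability of all pairs implies triangularizability. For semigroups of compact operators it follows from Theorem \ref{RRS}. For algebras of polynomially compact operators with compact commutators it is due to Konvalinka \cite{Ko05}; see also \cite{DK16}. Theorem \ref{pairs} proves it for semigroups in $\cK^1(X)$. Compactness cannot be dropped from either result. Indeed, there is an irreducible locally nilpotent algebra $\cN$ on a Hilbert space \cite{HNRRR86}, and then $I+\cN$ is an irreducible unipotent group whose finite subsets are triangularizable.

We now collect the tools. The {\it joint spectral radius} of a finite subset $M$ of a unital Banach algebra is
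$$\hrho(M)=\lim_{n\to\infty}\max\{\|a_1\cdots a_n\|^{1/n}:a_i\in M\}.$$
For each $t>\hrho(M)$ there is an equivalent unital algebra norm in which all members of $M$ have norm at most $t$ \cite{RS60}. Hence absolutely convex combinations of products of members of $M$ have spectral radius at most $1$ if $\hrho(M)\le1$, and $0$ if $\hrho(M)=0$. The next formula is due to Shulman and Turovskii \cite{ST08}.

\begin{theorem}\label{BW}
For a finite set $M\subset\cB(X)$, the number $\hrho(M)$ is the larger of the joint spectral radius of the image of $M$ in $\cB(X)/\cK(X)$ and
$$\limsup_{n\to\infty}\max\{\rho(T_1\cdots T_n)^{1/n}:T_i\in M\}.$$
\end{theorem}

The joint spectral radius of a finite commutative set is the largest spectral radius of its members. Therefore, if a semigroup has compact commutators and $\rho\le t$ on it, where $t$ is $0$ or $1$, then $\hrho\le t$ on its finite subsets. This is how Theorem \ref{BW} will be used.

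The following facts are standard; see \cite[Chapters 7 and 8]{RR00}. Part (c) is Ringrose's theorem.

\begin{lemma}\label{facts}
{\rm (a)} A non-zero ideal of an irreducible semigroup is irreducible. In particular, by Theorem \ref{Tur}, it cannot consist of Volterra operators.

{\rm (b)} The spectral radius is continuous on $\cK^1(X)$.

{\rm (c)} Let $T=\lambda I+K$, with $K$ compact, leave a maximal chain of subspaces invariant. Call the scalars induced by $T$ on the one-dimensional gaps of the chain its diagonal coefficients. Then the points of $\sigma(T)\setminus\{\lambda\}$ are the diagonal coefficients different from $\lambda$, and each occurs as many times as the rank of its Riesz projection.

{\rm (d)} A set $\cC\subseteq\cK^1(X)$ is triangularizable if and only if $\cJ(\cC)$ consists of quasinilpotent operators.
\end{lemma}

By (b) and (d), triangularizability in $\cK^1(X)$ is decided by finite subsets, and it passes to quotients and to norm limits of pairs. We also need a familiar reduction, whose proof we include.

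\begin{lemma}\label{quot}
Let $\cC\subseteq\cB(X)$. If $\cJ(\cC)$ contains a compact operator that is not quasinilpotent, then $\cC$ has an irreducible non-commutative quotient.
\end{lemma}

\begin{proof}
Let $R$ be the Riesz projection of such an operator $K$ at a non-zero eigenvalue. It has finite rank and is a limit of polynomials in $K$ without constant term. Among the invariant subspaces $\cM$ with $R\cM\ne\{0\}$, choose one with $\dim R\cM$ minimal. We may assume that $\cM$ is the invariant subspace generated by $R\cM$. Let $\cN$ be the largest invariant subspace contained in $\cM\cap\ker R$. An invariant subspace of $\cM$ that is larger than $\cN$ contains $R\cM$, so it equals $\cM$. Thus the quotient on $\cM/\cN$ is irreducible. It is not commutative, because $R$, and hence $K$, induces a non-zero operator on $\cM/\cN$.
\end{proof}

\section{Results}

We begin with the counterexample. It will be a limit of pairs of matrices, and at each stage we shall shrink the spectra of finitely many commutators at once. For a single operator, such shrinking by a direct summand and a small perturbation is familiar from the theory of limits of nilpotent operators \cite{He82}. Here only the two generators may be perturbed.

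Let $\cF$ be the free unital complex algebra on letters $x,y$. The length of a word $w$ is $|w|$. Let $\cD_n$ be the finite set of differences $W-W'$ of two distinct words of length $n$ that contain the letter $y$ equally often. A {\it pair} $a=(a_x,a_y)$ consists of two elements of the same algebra. For pairs $a$ and $p$ and a scalar $r$ we put
$$\|a\|=\max\{\|a_x\|,\|a_y\|\},\qquad a-r=(a_x-rI,\ a_y-rI),$$
$$\pen{a}{p}=a_x\otimes p_x+a_y\otimes p_y .$$
Matrices act on Euclidean spaces and carry the operator norm. If $M=\sum M_w\otimes w$ is a matrix over $\cF$, then $M(p)=\sum M_w\otimes w(p)$.

The first lemma is a form of the usual linearization trick. The proof of (ii) borrows the synchronizing words of symbolic dynamics.

\begin{lemma}\label{lin}
For each $c\in\cD_n$ there is a matrix pair $p=p^c$ such that

{\rm (i)} $\det(I-s\pen{a}{p})=\det(I-s^nc(a))$ for all matrix pairs $a$ and all $s\in\C$;

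{\rm (ii)} $p$ generates the full matrix algebra, and $f(p)=I$ for some homogeneous $f\in\cF$ of positive degree.
\end{lemma}

\begin{proof}
Write $c=w'(V-V')w''$, where the words $V$ and $V'$ have different first letters and different last letters. Form a labelled directed graph from three paths with disjoint interiors. Two of them go from a vertex $o$ to a vertex $o'$ and spell $V$ and $V'$. The third returns from $o'$ to $o$ and spells $w''w'$; if this word is empty, then $o'=o$. Give the weight $-1$ to one edge of the path $V'$, and the weight $1$ to all other edges. For $l\in\{x,y\}$ let $p_l$ be the weighted adjacency matrix of the edges labelled $l$.

Every cycle passes through $o$, so the block of $\pen{a}{p}$ obtained by deleting $o$ is nilpotent. Taking the Schur complement, we get
$$\det(I-\pen{a}{p})=\det\big(I-((V-V')w''w')(a)\big)=\det(I-c(a)).$$
Replacing $a$ by $sa$ gives (i).

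A path is determined by its label together with either of its endpoints. Choose a non-empty word $w$ spelled by the least positive number of paths. Suppose that $i$ and $j$ are terminal vertices of such paths, and let $v$ be the label of a path from $i$ to $o$. Both $wvx$ and $wvy$ are spelled by some path. By minimality, every path spelling $w$ extends to paths spelling these two words. So a path spelling $v$ leads from $j$ to a vertex with two outgoing edges, and $o$ is the only such vertex. Hence $i=j$, and only one path spells $w$.

As the graph is strongly connected, each matrix unit is therefore, up to sign, the value at $p$ of a word of the form $w_1ww_2$. Raise the words giving the diagonal matrix units to even powers of a common length. The sum of these powers is the required $f$.
\end{proof}

Let $\cI_c$ be the ideal of all $g\in\cF$ such that $g(sp^c)=0$ for every $s\in\C$. A homogeneous $g$ belongs to $\cI_c$ exactly when $g(p^c)=0$.

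\begin{lemma}\label{rep}
Let $\cC$ be a finite non-empty subset of $\bigcup_n\cD_n$, and let $\tau$ be a unital representation of $\cF$ by operators on a non-zero Banach space $Y$. Assume that $\tau(\cF)$ is irreducible, that its commutant consists of scalars, and that $\tau$ annihilates $\bigcap_{c\in\cC}\cI_c$. Then either $\tau$ annihilates all sufficiently long words, or
$$\ker\tau=\{g\in\cF:g(sp^c)=0\}$$
for some $c\in\cC$ and some $s\ne0$.
\end{lemma}

\begin{proof}
For every ideal $\cI$ of $\cF$, the span of $\tau(\cI)Y$ is zero or dense. Consequently, if $\tau$ annihilates the intersection, and hence the product, of finitely many ideals, then it annihilates one of them. So $\tau(\cI_c)=0$ for some $c\in\cC$.

Put $p=p^c$, and let $f$ be as in Lemma \ref{lin}, of degree $m$. Since $f$ is central modulo $\cI_c$, we have $\tau(f)=\alpha I$ for a scalar $\alpha$. Let $E_k$ be the span of the values at $p$ of the words of length $k$. Then $E_k\subseteq E_{k+m}$, with equality for all $k$ from some $k_0$ on. Thus every homogeneous polynomial of degree at least $k_0+m$ is congruent modulo $\cI_c$ to $fg'$ with $g'$ homogeneous. If $\alpha=0$, the first alternative follows.

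Let $\alpha\ne0$. Modulo the ideal generated by $\cI_c$ and $f-\alpha$, each $g\in\cF$ is congruent to a sum $\sum_{k=k_0}^{k_0+m-1}g_k$ with $g_k$ homogeneous of degree $k$. This ideal is annihilated by $\tau$, and also by evaluation at $sp$ whenever $s^m=\alpha$. If $g(sp)=0$ for all $m$ such values of $s$, then every $g_k(p)$ vanishes, and so $\tau(g)=0$. By the first paragraph, $\ker\tau$ contains the kernel of one of these $m$ evaluations. That kernel is a maximal ideal by Lemma \ref{lin}(ii), so it equals $\ker\tau$.
\end{proof}

For $0<r,\kappa<1$ define
$$\theta_n(r,\kappa)=\frac{\kappa}{16}\,r^n\,n^{-2-16\pi/\kappa}.$$
What matters is that $\theta_n(r,\kappa)^{1/n}\to r$, however small $\kappa$ is. The next proof uses a crude form of the estimates on arcs studied in \cite{BE97}.

\begin{lemma}\label{small}
If $c\in\cD_n$ and $|\mu|\le\theta_n(r,\kappa)$, then $\mu$ is an eigenvalue of $c(b)$ for some pair $b$ of $2\times2$ matrices with $\|b-r\|\le\kappa/4$.
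\end{lemma}

\begin{proof}
Let $c=W-W'$. Put $\epsilon_i=1$ if only $W$ has $y$ in position $i$, put $\epsilon_i=-1$ if only $W'$ does, and put $\epsilon_i=0$ otherwise. The polynomial $g(s)=\sum_{i=1}^n\epsilon_is^{i-1}$ is non-zero and has integer coefficients, so the mean of $\log|g|$ over $\T$ is non-negative by Jensen's formula. Also $|g|\le n$ on $\T$. The arc $\{e^{i\varphi}:|\varphi|\le\kappa/8\}$ has normalized length $\kappa/8\pi$, and therefore it contains a point $s$ with
$$\gamma:=|g(s)|\ge n^{-8\pi/\kappa}.$$
Let
$$D=\begin{pmatrix}s&0\\0&1\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad b(t)=(rD,\ rD+rtJ).$$
Then $c(b(t))=r^n(tC+E(t))$, where
$$C=\sum_{i=1}^n\epsilon_iD^{i-1}JD^{n-i}=\begin{pmatrix}0&g(s)\\ s^{n-1}\overline{g(s)}&0\end{pmatrix}$$
is $\gamma$ times a unitary matrix, and
$$\|E(t)\|\le2\big((1+|t|)^n-1-n|t|\big)\le2n^2|t|^2\qquad\text{for } n|t|\le1 .$$
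Put $t_0=\kappa\gamma/8n^2\le\kappa/8n$. On the circle $|t|=t_0$ we have $\|E(t)\|\le\gamma t_0/4$, while $r^{-n}|\mu|\le\gamma t_0/2$. So $tC+\vartheta(E(t)-r^{-n}\mu I)$ is invertible on this circle for $0\le\vartheta\le1$. Since $\det(tC)$ vanishes at $0$, the argument principle shows that $\det(c(b(t))-\mu I)$ vanishes at some $t$ with $|t|<t_0$. For this $t$ we have $\|b(t)-r\|\le|s-1|+t_0\le\kappa/4$.
\end{proof}

The last lemma is again a linearization, now with control of the norms.

\begin{lemma}\label{real}
Let $0<\kappa,\eps<1$, and let $M=\sum_{|w|\ge1}M_w\otimes w$ be an $N\times N$ matrix over $\cF$ with $\sum_{|w|\ge2}\kappa^{-|w|}\|M_w\|\le\eps^2$. Then there are a finite-dimensional Hilbert space $H'$, a pair $b'$ on $H'$ and a pair $\tilde b$ on $\C^N\oplus H'$ such that
$$\|b'\|\le\kappa,\qquad\|\tilde b-(M_x,M_y)\oplus b'\|\le\eps,$$
and $\det(I-\pen{\tilde b}{p})=\det(I-M(p))$ for every matrix pair $p$.
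\end{lemma}

\begin{proof}
Let $k\ge2$ bound the degree of $M$. Take the orthogonal sum of copies $\C^Ne_v$ of $\C^N$, indexed by the words $v$ with $|v|<k$, and let $H'$ be the sum over the non-empty words. Put $\omega_\emptyset=1$ and $\omega_v=\eps\kappa^{|v|-1}$ for $v\ne\emptyset$. For $l\in\{x,y\}$ and $\xi\in\C^N$ define
$$\tilde b_l(\xi e_v)=\frac{\omega_{lv}}{\omega_v}\,\xi e_{lv}+\frac1{\omega_v}(M_{lv}\xi)e_\emptyset ,$$
omitting the first term when $|lv|=k$. The diagonal blocks of $\tilde b_l$ are $M_l$ and a weighted partial shift $b'_l$ of norm at most $\kappa$. One off-diagonal block has norm $\eps$, and the other has norm at most $\sum_{v\ne\emptyset}\omega_v^{-1}\|M_{lv}\|\le\eps$. The operator $\pen{b'}{p}$ is nilpotent, and the Schur complement of $I-\pen{b'}{p}$ in $I-\pen{\tilde b}{p}$ is
$$I-\sum_{l,v}M_{lv}\otimes p_l\,v(p)=I-M(p).\qedhere$$
\end{proof}

The construction rests on the following approximation theorem.

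\begin{theorem}\label{key}
Let $0<r,\kappa<1$, let $\cC$ be a finite non-empty subset of $\bigcup_n\cD_n$, and let $a$ be a pair of $N\times N$ matrices such that
$$\rho(c(a))<\theta_n(r,\kappa)\qquad\text{whenever } c\in\cC\cap\cD_n .$$
Then for every $\eps\in(0,1)$ there are a finite-dimensional Hilbert space $H'$, a pair $a'$ on $H'$ and a pair $\tilde a$ on $\C^N\oplus H'$ such that
$$\|a'-r\|\le\kappa,\qquad\|\tilde a-a\oplus a'\|\le2\eps,\qquad\rho(c(\tilde a))<\eps\quad(c\in\cC).$$
\end{theorem}

\begin{proof}
Let $\cR=\cF/\bigcap_{c\in\cC}\cI_c$, and let $z=(z_x,z_y)$ be the image of $(x,y)$ in $\cR$. Elements of $\cR$ can be evaluated at every $sp^c$ with $s\in\C$ and $c\in\cC$. Lemma \ref{lin}(i), applied to the scalar pair $(1,1)$, shows that $p^c_x+p^c_y$ is nilpotent. Hence $z_x+z_y$ is nilpotent, and we may define
$$u=(1-r(z_x+z_y))^{-1},\qquad\zeta=(uz_x,\ uz_y).$$
Then $u=1+r(\zeta_x+\zeta_y)$, and $\zeta_x+\zeta_y$ is nilpotent. So $u^{-1}$ is a polynomial in $\zeta$, and $\zeta$ generates $\cR$. For every matrix pair $b$ we have
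\begin{equation}\label{shift}
u\,(I-\pen{b}{z})=I-\pen{b-r}{\zeta},
\end{equation}
where $u$ multiplies each entry on the left.

Define a submultiplicative seminorm on $\cR$ by
$$\|g\|=\inf\Big\{\sum_w|m_w|\,\kappa^{-|w|}\ :\ g=\sum_wm_w\,w(\zeta)\Big\},$$
the sums being finite. It dominates the character given by evaluation at $0$, so the associated completion $\fB$ is a non-zero unital Banach algebra. In it, $\|\zeta\|\le1/\kappa$. Thus $\rho(\pen{b-r}{\zeta})\le1/2$ whenever $\|b-r\|\le\kappa/4$, and (\ref{shift}) gives
\begin{equation}\label{inv}
I-\pen{b}{z}\ \text{ is invertible over }\fB\ \text{ whenever }\|b-r\|\le\kappa/4 .
\end{equation}

Put $L=\pen{a}{z}$. We claim that $\rho(L)<1$ in $M_N(\fB)$. Otherwise $\sigma(L)$ has a boundary point $\lambda$ with $|\lambda|\ge1$, and $\lambda I-L$ is not left invertible. Its rows then generate a proper submodule of the left module $\fB^N$. Enlarge it to a maximal submodule, and let $Y$ be the quotient. As a simple module over a Banach algebra, $Y$ is a Banach space on which $\fB$ acts continuously and with scalar commutant \cite{BD73}. Since the image of $\cR$ is dense in $\fB$, the resulting representation $\tau$ of $\cF$ satisfies the hypotheses of Lemma \ref{rep}. The images in $Y$ of the standard generators of $\fB^N$ form an eigenvector of $\pen{a}{(\tau(x),\tau(y))}$ with eigenvalue $\lambda$. This excludes the first alternative of that lemma.

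Hence $\tau(\cF)$ is isomorphic to a full matrix algebra, with $(\tau(x),\tau(y))$ corresponding to $sp^c$ for some $s\ne0$ and some $c\in\cC\cap\cD_n$. It follows that $\lambda$ is an eigenvalue of $s\pen{a}{p^c}$. By Lemma \ref{lin}(i), $(\lambda/s)^n$ is an eigenvalue of $c(a)$, and so
$$|s|^{-n}\le\rho(c(a))<\theta_n(r,\kappa).$$
Lemma \ref{small} provides a pair $b$ with $\|b-r\|\le\kappa/4$ such that $I-s^nc(b)$ is singular. Then $I-\pen{b}{sp^c}$ is singular, so that $I-\pen{b}{(\tau(x),\tau(y))}$ is a zero divisor. This contradicts (\ref{inv}) and proves the claim.

Choose $t_1\ge1$ so large that $\rho(s\pen{a}{p^c})\le t_1$ whenever $c\in\cC\cap\cD_n$ and $|s|^n\le1/\eps$. The entire functions
$$\exp\Big(-t-\frac{t^2}2-\dots-\frac{t^k}k\Big)$$
have no zeros, and they converge to $1-t$ locally uniformly in the open unit disc. Taking Taylor polynomials of high degree, we obtain polynomials $h_k$ that converge in the same way, satisfy $h_k(0)=1$, and have no zeros in the disc $|t|\le t_1$. By the claim, $h_k(L)\to I-L$ in $M_N(\fB)$. So for $h=h_k$ with $k$ large, the definition of the seminorm gives a finite expansion in $M_N(\cR)$,
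$$u\,(I-L-h(L))=\sum_wG_w\otimes w(\zeta),\qquad\sum_w\kappa^{-|w|}\|G_w\|\le\eps^2 .$$
Evaluation at $0$ shows that $G_\emptyset=0$. Define a matrix over $\cF$ by
$$M=\pen{a-r}{(x,y)}+\sum_wG_w\otimes w .$$
By (\ref{shift}),
\begin{equation}\label{hL}
I-M(\zeta)=u\,h(L).
\end{equation}
Apply Lemma \ref{real} to $M$, and put $a'=b'+r$ and $\tilde a=\tilde b+r$. Since $(M_x,M_y)$ is within $\eps$ of $a-r$, the two norm estimates of the theorem hold.

Finally, let $c\in\cC\cap\cD_n$ and $|s|^n\le1/\eps$, and let $\zeta_s$ be the value of $\zeta$ at $sp^c$. By (\ref{hL}) and the choice of $h$, the matrix $I-M(\zeta_s)$ is invertible. So is $I-\pen{\tilde b}{\zeta_s}$, by Lemma \ref{real}, and so is $I-\pen{\tilde a}{sp^c}$, by (\ref{shift}). Lemma \ref{lin}(i) now shows that $I-s^nc(\tilde a)$ is invertible. Therefore $\rho(c(\tilde a))<\eps$.
\end{proof}

We can now prove our main theorem.

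\begin{theorem}\label{main}
There is an irreducible pair of invertible contractions $A,B$ on the separable infinite-dimensional Hilbert space such that $A-I$ and $B-I$ are compact and $c(A,B)$ is a Volterra operator for every $c\in\bigcup_n\cD_n$.

In particular, the semigroup $\cS$ generated by $A$ and $B$ is irreducible and non-commutative, although $U[S,T]V$ is a Volterra operator for all $S,T,U,V\in\cS\cup\{I\}$.
\end{theorem}

\begin{proof}
For $j\ge1$ put
$$\beta_j=1-2\cdot4^{-j},\qquad r_j=1-4^{-j},\qquad\kappa_j=4^{-j-1},$$
so that $\beta_j<r_j$ and $r_j+\kappa_j<\beta_{j+1}$. Choose integers $4\le n_1<n_2<\cdots$ such that
\begin{equation}\label{long}
2\beta_j^{\,n}<\theta_n(r_j,\kappa_j)\qquad\text{for all } n>n_j .
\end{equation}
Let $m=n_1+1$ and $\gamma=3^{-m}/2$, and let
$$q=(xy-yx)(y-x)^{m-2}.$$
If $\|a'-r_j\|\le\kappa_j$, then $\|a'\|\le1$ and $\|a'_y-a'_x\|\le1/8$. As $m\ge5$, this gives
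\begin{equation}\label{qsmall}
\|q(a')\|\le2\cdot8^{1-m}\le\gamma/2 .
\end{equation}

We shall construct a constant $\Gamma\ge2$ and matrix pairs $a_1,a_2,\dots$ such that

(a) $\|a_j\|<\beta_j$;

(b) $\rho(c(a_j))<\min\{\theta_n(r_j,\kappa_j),\,1/j\}$ whenever $c\in\cD_n$ and $n\le n_j$;

(c) $\rho(q(a_j))>\gamma$;

(d) both members of $a_j$ have inverses of norm less than $\Gamma$.

\smallskip
To start, let $e_1,\dots,e_m$ be the standard basis of $\C^m$. Define a pair $a$ by $a_xe_i=e_{i+1}/3$ for $i<m$ and $a_ye_m=e_1/3$, the other images of basis vectors being zero. A word of length $n<m$ containing $k\ge1$ letters $y$ sends $e_i$ either to zero or to a multiple of $e_{i+n-km}$, and $n-km<0$. Both words of any $c\in\cD_n$ contain $y$, so $c(a)$ is nilpotent for $n\le n_1$. Moreover, $q(a)e_2=\pm3^{-m}e_2$. Thus $a$ satisfies the open conditions (a), (b) and (c) for $j=1$. Let $a_1$ be a nearby pair of invertible matrices, and choose $\Gamma\ge2$ so that (d) holds.

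Suppose that $a_j$ has been constructed. By (a), (b) and (\ref{long}), we have $\rho(c(a_j))<\theta_n(r_j,\kappa_j)$ for all $n$ and all $c\in\cD_n$. Apply Theorem \ref{key} with $r_j$, $\kappa_j$, the set $\cC=\bigcup_{n\le n_{j+1}}\cD_n$ and some $\eps\le4^{-j}$, and put $a_{j+1}=\tilde a$. The pair $a'$ depends on $\eps$, so we check that the four conditions hold for small $\eps$ regardless of $a'$.

Condition (b) is clear. Condition (a) follows from $\|a_j\oplus a'\|\le r_j+\kappa_j<\beta_{j+1}$. Condition (d) follows because the members of $a'$ have inverses of norm at most $(r_j-\kappa_j)^{-1}\le16/11$. For (c), take a small closed disc in the region $|\mu|>\gamma$ that is centred at an eigenvalue of $q(a_j)$ and has no eigenvalue of $q(a_j)$ on its boundary. By (\ref{qsmall}), the resolvent of $q(a_j\oplus a')$ is bounded on this boundary independently of $a'$. The distance from $q(a_{j+1})$ to $q(a_j\oplus a')$ is at most $\eps$ times a constant depending only on $m$. Hence, for small $\eps$, the Riesz projection of $q(a_{j+1})$ for this disc is non-zero. This completes the induction.

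Let $H$ be the Hilbert direct sum of $\C^m$ and all the spaces $H'$ added along the way. Extend both members of $a_j$ by the identity to get a pair $\hat a_j$ on $H$. Then
$$\|\hat a_{j+1}-\hat a_j\|\le2\cdot4^{-j}+(1-r_j)+\kappa_j,$$
so $\hat a_j$ converges in norm to a pair $\hat a$. Its members are contractions, they are compact perturbations of $I$, and they are invertible by (d). By (b), (c) and Lemma \ref{facts}(b), all the operators $c(\hat a)$ are Volterra, whereas $\rho(q(\hat a))\ge\gamma$.

The compact operator $q(\hat a)$ lies in $\cJ(\{\hat a_x,\hat a_y\})$. So Lemma \ref{quot} gives an irreducible non-commutative quotient $(A,B)$ of $\hat a$. It acts on a separable Hilbert space and inherits the properties required in the theorem. Invertibility is inherited because an injective compact perturbation of $I$ is surjective, so that invariant subspaces of $\hat a$ are invariant under the inverses. Each $U[S,T]V$ is zero or of the form $c(A,B)$. Finally, the space is infinite-dimensional by Theorem \ref{RRS}.
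\end{proof}

In this example $[A,B]$ is not of trace class. Otherwise, Lidskii's theorem would make the trace vanish on $\cJ(\cS)$, which would then consist of Volterra operators. We do not know whether a non-commutative semigroup is reducible if its commutators are quasinilpotent and lie in a Schatten class.

We turn to the positive results. They depend on the next theorem, which holds in every Banach algebra. The use of subharmonicity to prove that a joint spectral radius vanishes comes from the work of Shulman and Turovskii on Volterra Lie algebras \cite{ST00}, where whole one-parameter groups are available. We have only a semigroup and its inverse, and these give estimates on the two sides of a line. As in the theorems of Levinson and Domar \cite{Do57}, the line does no harm because the logarithm of the bound is integrable across it.

\begin{theorem}\label{gelfand}
Let $M$ be a finite subset of a unital Banach algebra such that $\sigma(a)=\{1\}$ for all $a\in M$. If $\hrho(M)\le1$ and $\hrho(\{a^{-1}:a\in M\})\le1$, then $\hrho(\{a-1:a\in M\})=0$.
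\end{theorem}

\begin{proof}
For $a\in M$ the function
$$g_a(z)=(a-1)(1+z-za)^{-1}$$
is entire, and $g_a(0)=a-1$. Moreover,
\begin{equation}\label{gz}
z\,g_a(z)=(1+z-za)^{-1}-1 .
\end{equation}
Put $G(z)=\{g_a(z):a\in M\}$ and
$$\delta(z)=\big|\,|1+z|-|z|\,\big|=\frac{|1+2\re z|}{|1+z|+|z|}\le1 .$$

If $\re z>-1/2$, then $|1+z|>|z|$. For small $\eps>0$ take an equivalent algebra norm with $\|a\|\le1+\eps$ for all $a\in M$. In this norm,
$$\|(1+z-za)^{-1}\|\le\frac1{|1+z|-(1+\eps)|z|}.$$
If $\re z<-1/2$, take instead a norm with $\|a^{-1}\|\le1+\eps$ for all $a\in M$. Since $1+z-za=-a(z-(1+z)a^{-1})$, we get
$$\|(1+z-za)^{-1}\|\le\frac{1+\eps}{|z|-(1+\eps)|1+z|}.$$
The joint spectral radius does not depend on the norm. Using (\ref{gz}) and letting $\eps\to0$, we obtain in both cases, for $|z|\ge1$,
\begin{equation}\label{bound}
\hrho(G(z))\le\frac{1+\delta(z)^{-1}}{|z|}\le\frac6{|1+2\re z|}.
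\end{equation}

The functions
$$v_n(z)=\frac1n\log\max\{\|g_{a_1}(z)\cdots g_{a_n}(z)\|:a_i\in M\}$$
are subharmonic or identically $-\infty$. They satisfy $v_n\le v_1$ and converge pointwise to $\log\hrho(G(z))$. By Fatou's lemma and (\ref{bound}), for every $t\ge1$,
$$\log\hrho(G(0))\le\frac1{2\pi}\int_0^{2\pi}\log\frac6{|1+2t\cos\varphi|}\,d\varphi=\log\frac6t .$$
The integral is evaluated by Jensen's formula, as both roots of $tw^2+w+t$ lie on $\T$. Letting $t\to\infty$ completes the proof.
\end{proof}

This yields the theorems of Kolchin and Kaplansky for semigroups with compact commutators.

\begin{theorem}\label{kolchin}
Let $\cS\subseteq\cB(X)$ be a semigroup with compact commutators, each member of which has a one-point spectrum. Then $\cJ(\cS)$ consists of Volterra operators. If $\cS$ is not commutative, it has a non-trivial hyperinvariant subspace.
\end{theorem}

\begin{proof}
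Suppose that the first assertion fails. The hypotheses pass to quotients, so by Lemma \ref{quot} we may assume that $\cS$ is irreducible and non-commutative. By Kaplansky's theorem, $X$ is infinite-dimensional. Write $\sigma(S)=\{\lambda(S)\}$. This is also the spectrum of the image of $S$ in $\cB(X)/\cK(X)$. These images commute, so $\lambda$ is multiplicative on $\cS$. We shall find a non-zero ideal of Volterra operators in $\cA(\cS)$, contrary to Lemma \ref{facts}(a).

\medskip\noindent{\it Case (I): $\lambda$ vanishes at some non-zero member of $\cS$.} The members with $\lambda(S)=0$ form an ideal of $\cS$. By Theorem \ref{BW}, its linear span $\cN$ consists of quasinilpotent operators. The ideal $\cN\cap\cJ(\cS)$ of $\cA(\cS)$ thus consists of Volterra operators. It contains $\cN\cJ(\cS)$, which is non-zero because $\cJ(\cS)X$ spans a dense subspace.

\medskip\noindent{\it Case (II): all non-zero members of $\cS$ are invertible.} After discarding $0$ and replacing each $S$ by $S/\lambda(S)$, we may assume that $\lambda=1$ on $\cS$. The semigroup of inverses also has compact commutators and consists of operators with spectrum $\{1\}$. By Theorem \ref{BW}, every finite subset of $\cS$ satisfies the hypotheses of Theorem \ref{gelfand}. Hence the non-unital algebra generated by $\{S-I:S\in\cS\}$ consists of quasinilpotent operators. It contains $\cJ(\cS)$, which is therefore the required ideal.

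\medskip
For the second assertion, consider the semigroup of products $TC$, where $T\in\cA(\cS)$ and $C$ commutes with $\cS$. The products with $T\in\cJ(\cS)$ form a non-zero ideal of Volterra operators in it. So this semigroup is reducible, by Lemma \ref{facts}(a).
\end{proof}

\begin{corollary}\label{unip}
A semigroup of polynomially compact operators with one-point spectra and compact commutators is triangularizable. In particular, this holds for every semigroup of operators of the form $\lambda I+K$ with $K$ a Volterra operator.
\end{corollary}

\begin{proof}
We apply Lemma \ref{TL}. Non-commutative quotients are reducible by Theorem \ref{kolchin}. Commutative ones are reducible because, by Lomonosov's theorem, a non-scalar polynomially compact operator has a non-trivial hyperinvariant subspace \cite{Lo73,Ko05}.
\end{proof}

Our last theorem is the local-to-global principle.

\begin{theorem}\label{pairs}
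A semigroup in $\cK^1(X)$ is triangularizable if each pair of its members is triangularizable.
\end{theorem}

\begin{proof}
By Lemma \ref{facts}(d), it is enough to treat finitely generated semigroups. By Lemma \ref{TL}, it is enough to prove that they are reducible.

Consider first any irreducible semigroup $\cS\subseteq\cK^1(X)$ whose pairs are triangularizable. The closure of $\C\cS$ has the same properties. Its compact members form an ideal with quasinilpotent commutators, and this ideal is zero by Theorem \ref{RRS} and Lemma \ref{facts}(a). Hence $X$ is infinite-dimensional. After discarding $0$ and rescaling, we may assume that $\cS\subseteq I+\cK(X)$. Then
\begin{equation}\label{one}
\rho(T)=1\qquad\text{for all } T\in\cS .
\end{equation}
Indeed, suppose that $\rho(T)>1$. The Riesz projection $E$ for the eigenvalues of largest modulus has finite rank, and $T^n(I-E)/\|T^n\|\to0$. So a subsequence of $T^n/\|T^n\|$ converges to a non-zero operator of finite rank, which is impossible.

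We now reach a contradiction in two cases. Finite generation is not assumed in the first.

\medskip\noindent{\it Case (I): all members of $\cS$ are invertible.} An invertible member of $I+\cK(X)$ has the same invariant subspaces as its inverse. So (\ref{one}) also holds for the semigroup of inverses, and $\sigma(T)\subseteq\T$ for all $T\in\cS$. By Corollary \ref{unip}, some $A\in\cS$ has an eigenvalue $\lambda\ne1$. Let $R$ be its Riesz projection, and let $Y$ be the finite-dimensional range of $R$.

Let $\cW$ be the closed absolutely convex hull of $\cS\cup\{I\}$. It is a semigroup, and $\rho\le1$ on $\cW$ by Theorem \ref{BW} and Lemma \ref{facts}(b). We claim that $R\in\cW$. The operator $T=(I+\lambda^{-1}A)/2$ belongs to $\cW$ and has spectral radius less than $1$ on $\ker R$. Write $TR=R+N$ with $N$ nilpotent. Suppose that $N^j\ne0=N^{j+1}$ for some $j\ge1$. Then $T^n/\binom nj\to N^j$, and hence $\C N^j\subseteq\cW$. It follows that $N^jU$ is quasinilpotent for all $U\in\cA(\cS)$, and by continuity for all $U$ in its closure. The operators $UN^jU'$ then form a non-zero ideal of Volterra operators in this closure, contrary to Lemma \ref{facts}(a). So $N=0$ and $T^n\to R$, which proves the claim.

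Let $Q\in\cS$. A chain that triangularizes $\{A,Q\}$ is invariant under $R$. Exactly $\dim Y$ diagonal coefficients of $R$ equal $1$, and the others are $0$. Those of $Q$ lie on $\T$. By Lemma \ref{facts}(c), all eigenvalues of $RQR|_Y$ lie on $\T$.

The operators $RQR|_Y$, $Q\in\cS$, have no common non-trivial invariant subspace, since $\cS$ is irreducible. By Burnside's theorem, the semigroup they generate spans $\cB(Y)$. By the claim, $\rho\le1$ on this semigroup. So its traces are bounded, and therefore it is bounded. Its determinants have modulus one, so its closure is a compact group. Choose an inner product on $Y$ in which every $RQR|_Y$ is unitary.

Fix $P,Q\in\cS$, and for $n\ge0$ put
$$U=RPRQR|_Y,\qquad G_n=\lambda^{-n}RPA^n(I-R)QR|_Y .$$
Since $AR=\lambda R$, we have $U+G_n=\lambda^{-n}RPA^nQR|_Y$. Thus both $U$ and $U+G_n$ are unitary, and the Hilbert--Schmidt norm of $G_n$ satisfies
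\begin{equation}\label{HS}
\|G_n\|_2^2=-2\re\tr(U^*G_n).
\end{equation}
The series $G(z)=\sum_{n\ge0}G_nz^n$ converges for $|z|<1$. It is expressed through the resolvent of $A|_{\ker R}$. Hence it extends holomorphically to the complement of a compact subset of $\T\setminus\{1\}$, and it vanishes at infinity. By (\ref{HS}),
$$\sum_{n\ge0}\|G_n\|_2^2\,z^n=-\tr(U^*G(z))-\overline{\tr(U^*G(\bar z))}\qquad(|z|<1),$$
and the right side is holomorphic near $z=1$. The coefficients on the left are non-negative, so by Pringsheim's theorem the radius of convergence exceeds $1$. Then $G_n$ decays geometrically, and $G$ is entire. Therefore $G=0$.

In particular, $RP(I-R)QR=0$ for all $P,Q\in\cS$. As $Y$ is not invariant, $(I-R)QR\ne0$ for some $Q$. So there is a vector $\xi\ne0$ with $\cS\xi\subseteq\ker R$, which contradicts irreducibility.

\medskip\noindent{\it Case (II): $\cS$ is finitely generated.} Let $\nu(T)$ be the rank of the Riesz projection of $T$ at $0$, with $\nu(T)=0$ for invertible $T$. Triangularize a pair $P,Q\in\cS\cup\{I\}$. By Lemma \ref{facts}(c), each of $\nu(PQ)$, $\nu(QP)$ and $\nu(P^2Q)$ is the number of gaps at which the diagonal coefficient of $P$ or of $Q$ vanishes. Hence, for $P\in\cS$ and $U,V\in\cS\cup\{I\}$,
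$$\nu(UP^2V)=\nu(P^2VU)=\nu(PVU)=\nu(UPV).$$
So $\nu$ is constant on the classes of the congruence on $\cS$ generated by the relations $P^2\sim P$. A finitely generated semigroup of idempotents is finite \cite{GR52}, and therefore $\nu$ is bounded on $\cS$.

We can thus choose $A\in\cS$ with $\dim\ker A$ maximal. Its range $Z$ is closed and has finite codimension. For $Q\in\cS$ we have $\ker(AQA)=\ker A$. So $AQ|_Z$ is an injective compact perturbation of the identity of $Z$, and hence it is invertible. The operators $AQ|_Z$, $Q\in\cS$, form a semigroup whose pairs are triangularizable. It is irreducible, because $A\cS\xi$ spans a dense subspace of $Z$ for every non-zero $\xi\in Z$. This contradicts Case (I).
\end{proof}

Together, Theorems \ref{main} and \ref{pairs} give the following commutator criterion for scalar-plus-compact operators.

\begin{corollary}
A semigroup $\cS\subseteq\cK^1(X)$ is triangularizable if and only if $f(S,T)[S,T]$ is quasinilpotent for all $S,T\in\cS$ and all $f\in\cF$. When $X=\ell^2$, it is not sufficient to require this for all words $f$.
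\end{corollary}

\begin{proof}
Necessity follows from Lemma \ref{facts}(d). Conversely, by Lemma \ref{facts}(b) the condition places $[S,T]$ in the Jacobson radical of the closure of $\cA(\{S,T\})$. So each pair is triangularizable by Lemma \ref{facts}(d), and Theorem \ref{pairs} applies. The last statement follows from Theorem \ref{main}.
\end{proof}

\end{document}
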